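\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\dv}{div}
\newcommand{\ld}{\mathcal{L}_a}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[A short proof for NLS with inverse-square potential]{A short proof of scattering for the energy-critical NLS with inverse-square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Killip, Miao, Visan, Zhang, and Zheng proved that every $\dot H^1(\R^3)$ solution of $iu_t=-\Delta u+a|x|^{-2}u+|u|^4u$ is global and scatters when $a>-\frac14+\frac1{25}$. We give a short direct proof of their theorem. As in their work, the case $a=0$ is taken as known. Concentration compactness is replaced by one $L^2$ comparison with the potential-free flow, followed by a virial estimate and Hardy's inequality.
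\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{100mm}
{\small {\bf Key Words:} Energy-critical NLS; inverse-square potential; scattering; virial estimate.}\\
{\small {\bf AMS Classification:} 35Q55, 35P25.}
\end{minipage}
\end{center}

\section{Introduction}

This paper concerns the long-time behavior of the defocusing quintic Schr\"odinger equation on $\R^3$ with an inverse-square potential. We begin with the linear operator. By Hardy's inequality $\| |x|^{-1}f\|_{L^2}\leq 2\|\nabla f\|_{L^2}$, for each $a>-\frac14$ we have
\begin{equation}\label{E:Q}
Q(f):=\int_{\R^3}|\nabla f|^2+\tfrac{a}{|x|^2}|f|^2\,dx\sim\|\nabla f\|_{L^2}^2\gtrsim\int_{\R^3}\tfrac{|f|^2}{|x|^2}\,dx .
\end{equation}
Let $\ld=-\Delta+a|x|^{-2}$ be the self-adjoint operator with form $Q$ and form domain $H^1(\R^3)$, that is, the Friedrichs extension from $C_c^\infty(\R^3\setminus\{0\})$. By \eqref{E:Q}, the group $e^{-it\ld}$ is uniformly bounded on $\dot H^{1}$ and on $\dot H^{-1}$.

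The nonlinear problem is
\begin{equation}\label{E:NLS}
(i\partial_t-\ld)u=F(u):=|u|^4u,\qquad u(0)=u_0\in\dot H^1(\R^3).
\end{equation}
A \emph{solution} on a time interval $I$ is a function $u\in C(I;\dot H^1)\cap L^{10}_{\mathrm{loc}}(I;L^{10}_x)$ such that
\begin{equation}\label{E:Duhamel}
u(t)=e^{-i(t-t_0)\ld}u(t_0)-i\int_{t_0}^te^{-i(t-\tau)\ld}F(u(\tau))\,d\tau\qtq{for all}t_0,t\in I.
\end{equation}
The integral converges in $\dot H^{-1}$, since $F(u)\in C_tL_x^{6/5}$. The energy
$$
E(u):=\tfrac12Q(u)+\tfrac16\|u\|_{L^6_x}^6
$$
is conserved. The scaling $u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$ preserves the equation, the energy, and the $L^{10}_{t,x}$ norm.

For $a=0$, the large data problem was solved by Bourgain \cite{Bourgain} in the radial case and by Colliander, Keel, Staffilani, Takaoka, and Tao in general.

\begin{theorem}[\cite{CKSTT}]\label{T:free}
There is a non-decreasing function $\Lambda:[0,\infty)\to[0,\infty)$ such that for each $w_0\in\dot H^1(\R^3)$, the equation
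\begin{equation}\label{E:free}
(i\partial_t+\Delta)w=F(w)
\end{equation}
has a global solution with $w(0)=w_0$ and $\|w\|_{L^{10}_{t,x}(\R\times\R^3)}\leq\Lambda(\|\nabla w_0\|_{L^2})$.
\end{theorem}

Using this as a black box, Killip, Miao, Visan, Zhang, and Zheng obtained the following result \cite[Theorem~1.2]{KMVZZ}. Our purpose is to give a simpler proof of it.

\begin{theorem}\label{T:main}
Let $a>-\frac14+\frac1{25}$. For every $u_0\in\dot H^1(\R^3)$, problem \eqref{E:NLS} has exactly one global solution $u$, and
\begin{equation}\label{E:goal}
\|u\|_{L^{10}_{t,x}(\R\times\R^3)}\leq C\bigl(a,\|\nabla u_0\|_{L^2}\bigr).
\end{equation}
In addition, there are unique $u_\pm\in\dot H^1(\R^3)$ for which $\|u(t)-e^{-it\ld}u_\pm\|_{\dot H^1}\to0$ as $t\to\pm\infty$.
\end{theorem}

The proof in \cite{KMVZZ} is the only one known to us, and it remains the reference in current work such as \cite{JiangLi}. It follows the concentration compactness method of Kenig and Merle \cite{KM}. Because the potential breaks translation invariance, this calls for convergence theorems for translates of $\ld$, an adapted linear profile decomposition, and an embedding theorem for nonlinear profiles far from the origin. These are combined with local smoothing and a stability theory to produce a minimal blowup solution, which is then excluded in two separate cases.

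We use none of these steps and estimate an arbitrary solution directly. We do not reprove Theorem~\ref{T:free}, which is the case $a=0$ of Theorem~\ref{T:main}. Like \cite{KMVZZ}, we also quote the Strichartz estimates for $\ld$, the equivalence of Sobolev norms, and the Euclidean fractional calculus. The one further input is a known linear dispersive estimate \cite{FFFP,MSZ}, which we derive in Section~\ref{S:disp} from the explicit formula for the propagator.

Here is the argument. Divide time into intervals on which $u$ has a fixed small $L^{10}_{t,x}$ norm. Apart from a bounded number of exceptions, adjacent intervals have comparable lengths, and on each of them $u$ is close to a function that is controlled in $L_t^\infty L^q_x$ for some $q>10$. Now take a block $I$ consisting of a large but fixed number of consecutive intervals, and solve \eqref{E:free} with the same data as $u$ at the start of $I$. By Theorem~\ref{T:free}, this solution $w$ is much smaller than $u$ on one of the intervals. The $L^q_x$ bound then forces $u$ and $w$ to be far apart in $L^2_x$. At the level of $L^2_x$, however, the effect of the potential is easy to estimate, and we conclude in Section~\ref{S:conc} that
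\begin{equation}\label{E:idea}
\int_I\int_{|x|\lesssim|I|^{1/2}}\frac{|u|^2}{|x|^2}\,dx\,dt\gtrsim|I|.
\end{equation}
By addition, \eqref{E:idea} holds for every interval $I$ that is a union of blocks. In Section~\ref{S:end}, the virial identity converts this into a lower bound for the mass in $\{|x|\lesssim|I|^{1/2}\}$ at every time in $I$. If there were $2^n$ consecutive blocks, bisection would produce a time at which this happens at $n+1$ separated scales. Hardy's inequality bounds $n$.

Much of this scheme comes from the radial theory for \eqref{E:free}. The subdivision of time is due to Bourgain \cite{Bourgain}. So is the idea of combining a localized Morawetz estimate with local mass conservation to exhibit too many scales at one time. Tao \cite{Tao} removed the induction on energy from that argument by subtracting the linear evolutions of the initial and final data and exploiting the regularity of the distant part of the Duhamel integral. Lemma~\ref{L:adjacent} is a version of his idea. The Bourgain--Tao method has been adapted to other radial problems, for example in \cite{KVZ,LSZ,Park}.

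For energy-subcritical equations, Dodson and Murphy \cite{DM} showed how a virial estimate can replace concentration compactness. Zheng \cite{Zheng} treated the inverse-square potential in this way for radial data. Murphy \cite{Murphy} and Campos and Cardoso \cite{CC} observed that a decaying coefficient in the nonlinearity can stand in for radial symmetry. The perturbative use of Theorem~\ref{T:free} appears in \cite{TVZ}, and the principle that it confines any obstruction to scattering for \eqref{E:NLS} to the vicinity of the origin is that of \cite[\S4]{KMVZZ}. What we add is the estimate \eqref{E:idea}. It expresses this principle for a single solution, with no symmetry or compactness assumption, and its additive form reduces Bourgain's combinatorial argument to a bisection.

\section{Preliminaries}\label{S:prelim}

We fix $a>-\frac14+\frac1{25}$ and allow all implicit constants to depend on it. The hypothesis on $a$ says precisely that
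$$
\sigma:=\tfrac12-\sqrt{\tfrac14+a}<\tfrac3{10}.
$$
For a time interval $I$, with all norms taken over $I\times\R^3$, we set
$$
S(I):=L^{10}_{t,x},\qquad X(I):=L_t^{10}\dot W_x^{1,\frac{30}{13}},\qquad N^0(I):=L_t^1L_x^2+L_t^2L_x^{\frac65}.
$$
Sobolev embedding gives $\|u\|_{S(I)}\lesssim\|u\|_{X(I)}$.

\begin{theorem}[Strichartz estimates, \cite{BPST}]\label{T:Str}
If $2\leq q\leq\infty$ and $\frac2q+\frac3r=\frac32$, then $\|e^{-it\ld}f\|_{L_t^qL_x^r(\R\times\R^3)}\lesssim\|f\|_{L^2}$.
\end{theorem}

The next result is \cite[Theorem~1.2]{Sobolev}; see also \cite[\S1]{MSZ} for this formulation in terms of operators.

\begin{theorem}[Equivalence of Sobolev norms]\label{T:equiv}
Let $0<s\leq1$ and $1<p<\infty$.

\noindent{\upshape(i)} If $s+\sigma<\frac3p<3-\sigma$, then $|\nabla|^s\ld^{-s/2}$ is bounded on $L^p(\R^3)$.

\noindent{\upshape(ii)} If $\max\{s,\sigma\}<\frac3p<3-\sigma$, then $\ld^{s/2}|\nabla|^{-s}$ is bounded on $L^p(\R^3)$.
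\end{theorem}

Let $t_0\in I$ and $v(t)=e^{-i(t-t_0)\ld}f-i\int_{t_0}^te^{-i(t-\tau)\ld}G(\tau)\,d\tau$. Then
\begin{align}
\|v\|_{C_tL_x^2\cap L_t^{10}L_x^{30/13}}&\lesssim\|f\|_{L^2}+\|G\|_{N^0(I)},\label{E:Str0}\\
\|v\|_{C_t\dot H^1_x\cap X(I)}&\lesssim\|\nabla f\|_{L^2}+\|\nabla G\|_{L_t^2L_x^{6/5}}.\label{E:Str1}
\end{align}
The first bound, which includes the case $a=0$, follows from Theorem~\ref{T:Str} by duality and the Christ--Kiselev lemma \cite{CK}. For the second, apply the first to $\ld^{1/2}v$ and use Theorem~\ref{T:equiv} with $s=1$, taking $p=\frac{30}{13}$ in (i) and $p=\frac65$ in (ii).

Let $\Pi_n:=1_{[0,n]}(\ld)$. The same derivation shows that $\Pi_nv$ obeys \eqref{E:Str0} and \eqref{E:Str1} uniformly in $n$. Moreover, $\Pi_nv\to v$ in the norms on the left whenever those on the right are finite. For \eqref{E:Str0}, this follows from dominated convergence if $G\in L^1_tL^2_x$, and from density in general. It then carries over to \eqref{E:Str1} as before.

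\subsection{Local well-posedness}
The local theory is standard (compare \cite[\S2.1]{KMVZZ}), but we include the proof. By the product rule and H\"older's inequality,
\begin{align}
\|F(u)-F(w)\|_{L_t^2L_x^{6/5}}&\lesssim\bigl(\|u\|_{S(I)}+\|w\|_{S(I)}\bigr)^4\|u-w\|_{L_t^{10}L_x^{30/13}},\label{E:F0}\\
\|\nabla F(u)\|_{L_t^2L_x^{6/5}}&\lesssim\|u\|_{S(I)}^4\|u\|_{X(I)},\label{E:F1}\\
\|\nabla[F(u)-F(w)]\|_{L_t^2L_x^{6/5}}&\lesssim\bigl(\|u\|_{X(I)}+\|w\|_{X(I)}\bigr)^4\|u-w\|_{X(I)}.\label{E:F2}
\end{align}

\begin{proposition}[Local theory]\label{P:LWP}
For each $u_0\in\dot H^1$, problem \eqref{E:NLS} has a unique solution on a maximal open interval $I_{\max}\ni0$, and $E(u(t))$ is constant. There is $\eta_0=\eta_0(a)>0$ such that if $t_0\in I\subset I_{\max}$ and $\|u\|_{S(I)}\leq\eta_0$, then
\begin{equation}\label{E:nearlinear}
\|u-e^{-i(t-t_0)\ld}u(t_0)\|_{L_t^\infty\dot H_x^1\cap S(I)}\lesssim\|u\|_{S(I)}^4E(u)^{1/2}.
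\end{equation}
If $\|u\|_{S(I_{\max})}<\infty$, then $I_{\max}=\R$ and $u$ scatters as in Theorem~\ref{T:main}.
\end{proposition}

\begin{proof}
Let $\Phi(u)$ be the right-hand side of \eqref{E:Duhamel} with data $u_0$ at $t_0=0$. Take $\gamma>0$ small and a compact interval $I$, with $0$ in its interior, such that $\|e^{-it\ld}u_0\|_{X(I)}\leq\gamma$. By \eqref{E:Str1} and \eqref{E:F2}, $\Phi$ is a $\frac12$-contraction of the ball of radius $3\gamma$ in $X(I)$. Its fixed point $u$ lies in $C_t\dot H^1_x$ and is a solution.

If $u$ and $\tilde u$ are solutions that agree at one time, then $F(u)-F(\tilde u)\in C_tL_x^{6/5}$, so $u-\tilde u\in L_t^{10}L_x^{30/13}$ on compact intervals by \eqref{E:Str0}. Now \eqref{E:Str0} and \eqref{E:F0}, applied on short intervals, give $u=\tilde u$. Thus there is a unique maximal solution, and it belongs to $X(I)$ for every compact $I\subset I_{\max}$.

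It suffices to check energy conservation on the interval used in the contraction. For large $n$, the map $\Pi_n\Phi$ is a $\frac12$-contraction of the same ball. Since $\Pi_n\Phi(u)\to u$ in $C_t\dot H^1_x\cap X(I)$, its fixed point $u_n$ converges to $u$ in this space. As $\Pi_n$ maps $\dot H^{-1}$ to $\dot H^1$, we have $u_n\in C^1_t\dot H^1_x$ and $\partial_tu_n=-i\Pi_ng_n$, where $g_n:=\ld u_n+F(u_n)$. Hence $\partial_tE(u_n)=\Re\langle g_n,-i\Pi_ng_n\rangle=0$, and we let $n\to\infty$.

If $\|u\|_{S(I)}\leq\eta_0$, then \eqref{E:Str1} and \eqref{E:F1} give $\|u\|_{X}\lesssim E(u)^{1/2}+\eta_0^4\|u\|_X$ on compact subintervals of $I$. For small $\eta_0$ we get $\|u\|_{X(I)}\lesssim E(u)^{1/2}$, and the same two estimates yield \eqref{E:nearlinear}. Finally, if $\|u\|_{S(I_{\max})}<\infty$, then \eqref{E:nearlinear} shows that $e^{it\ld}u(t)$ is Cauchy in $\dot H^1$ as $t$ approaches either endpoint of $I_{\max}$. At a finite endpoint we could then continue the solution. So $I_{\max}=\R$, and the two limits are $u_\pm$.
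\end{proof}

\section{Dispersive estimates}\label{S:disp}

The aim of this section is to show that the energy alone makes the integrand in \eqref{E:Duhamel} decay at an integrable rate.

\begin{proposition}[Decay of the Duhamel integrand]\label{P:decay}
Let $10\leq q<\infty$ satisfy $\sigma<\frac3q$, and put $s(q):=\frac14-\frac3{2q}$. Then for $f\in\dot H^1$ and $t\neq0$,
$$
\|e^{-it\ld}F(f)\|_{L^q}\lesssim_q|t|^{-1-s(q)}\|\nabla f\|_{L^2}^5.
$$
\end{proposition}

This rests on the following linear estimate.

\begin{lemma}[Dispersive estimate, \cite{FFFP,MSZ}]\label{L:disp}
If $2\leq p<\infty$ and $\sigma<\frac3p$, then
$$
\|e^{-it\ld}f\|_{L^p}\lesssim_p|t|^{-\frac32+\frac3p}\|f\|_{L^{p'}}.
$$
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P:decay}]
By density, we may take $f\in C_c^\infty$. Write $s=s(q)$ and define $p$ and $m$ by $\frac3p=\frac12-s$ and $\frac3m=\frac12+s$. Then
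$$
\tfrac3p=\tfrac3q+s>\sigma+s\qtq{and}\tfrac1{p'}=\tfrac46+\tfrac1m.
$$
We apply in turn Sobolev embedding, Theorem~\ref{T:equiv}(i), Lemma~\ref{L:disp}, and Theorem~\ref{T:equiv}(ii):
$$
\|e^{-it\ld}F(f)\|_{L^q}\lesssim\|e^{-it\ld}\ld^{s/2}F(f)\|_{L^p}\lesssim|t|^{-1-s}\bigl\||\nabla|^sF(f)\bigr\|_{L^{p'}}.
$$
The fractional chain rule \cite{CW} gives $\||\nabla|^sF(f)\|_{L^{p'}}\lesssim\|f\|_{L^6}^4\||\nabla|^sf\|_{L^m}$. By Sobolev embedding, this is $O(\|\nabla f\|_{L^2}^5)$.
\end{proof}

Lemma~\ref{L:disp} is due to Fanelli, Felli, Fontelos, and Primo \cite{FFFP} for $a\geq0$. They also obtained the kernel bound \eqref{E:Kbound} below for $a<0$. The form stated here is due to Miao, Su, and Zheng \cite{MSZ}, who deduce it from bounds on wave operators. We include a proof only to show that in three dimensions this input is elementary.

\begin{proof}[Proof of Lemma~\ref{L:disp}]
By scaling and conjugation, we may take $t=\frac12$. Put
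$$
\rho=|x||y|,\qquad\mu_\ell=\ell+\tfrac12,\qquad\nu_\ell=\sqrt{\mu_\ell^2+a},\qquad B_\nu(\rho)=e^{-i\pi\nu/2}J_\nu(\rho).
$$
Separation of variables (see \cite[Theorem~1.3]{FFFP}) shows that $T:=e^{-i\ld/2}$ has kernel
$$
K_a(x,y)=\frac{e^{i(|x|^2+|y|^2)/2}}{2\pi i\sqrt\rho}\sum_{\ell\geq0}\mu_\ell B_{\nu_\ell}(\rho)P_\ell\bigl(\tfrac{x\cdot y}{\rho}\bigr),
$$
where the Legendre polynomials obey $|P_\ell|\leq1$. The free kernel $K_0$ has constant modulus. We use two classical facts, valid for $\nu,\rho>0$ (see \cite[\S3.31, \S6.22]{Watson}):
\begin{gather}
|B_\nu(\rho)|\leq\frac{(\rho/2)^\nu}{\Gamma(\nu+1)}\leq\Bigl(\frac{e\rho}{2\nu}\Bigr)^\nu,\label{E:B1}\\
B_\nu(\rho)=\frac1\pi\int_0^\pi e^{-i\rho\cos\theta}\cos(\nu\theta)\,d\theta-\frac{\sin(\nu\pi)}\pi\int_0^\infty e^{i\rho\cosh\theta-\nu\theta}\,d\theta.\label{E:B2}
\end{gather}

\textbf{Step 1:} We show that
\begin{equation}\label{E:Kbound}
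|K_a|\lesssim\rho^{-\sigma}\ \text{ for }\rho\leq1\qtq{and}|K_a|\lesssim1\ \text{ for }\rho>1.
\end{equation}
The first bound follows from \eqref{E:B1}, since $\nu_0-\frac12=-\sigma$. For the second we compare $K_a$ with $K_0$. It suffices to prove that
$$
\sum_{\ell\geq0}|d_\ell|\lesssim\sqrt\rho,\qtq{where}d_\ell:=\mu_\ell\bigl[B_{\nu_\ell}(\rho)-B_{\mu_\ell}(\rho)\bigr].
$$
We have $\nu_\ell-\mu_\ell=\frac a{2\mu_\ell}+O(\mu_\ell^{-3})$, and the $\nu$-derivative of the last term in \eqref{E:B2} is $O(\nu^{-1}+\nu^{-2})$. Taylor expanding the cosine, we obtain
$$
d_\ell=-\frac a{2\pi}\int_0^\pi\theta e^{-i\rho\cos\theta}\sin(\mu_\ell\theta)\,d\theta+O(\mu_\ell^{-1})
$$
uniformly in $\rho$. The functions $\sin(\mu_\ell\theta)$ are orthogonal on $[0,\pi]$, so $\sum|d_\ell|^2\lesssim1$ by Bessel's inequality. By Cauchy--Schwarz, the terms with $\ell\leq3\rho$ contribute $O(\sqrt\rho)$. For $\ell>3\rho$, the bound \eqref{E:B1} and the fact that $\nu_\ell,\mu_\ell\geq\ell$ give $|d_\ell|\leq2\mu_\ell(e/6)^\ell$, which is summable.

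\textbf{Step 2:} Let $T_1$ be the operator with kernel $K_a1_{\{\rho\leq1\}}$. By \eqref{E:Kbound},
$$
|x|^{\frac3p}|T_1f(x)|\lesssim\int_0^\infty\kappa(|x|r)g(r)\,\frac{dr}r,\qtq{where}g(r):=r^{\frac3{p'}}\int_{\mathbb S^2}|f(r\omega)|\,d\omega
$$
and $\kappa(\rho):=\rho^{\frac3p-\sigma}1_{\{\rho\leq1\}}$. Here $\kappa\in L^{p/2}(\frac{dr}r)$ and $\|g\|_{L^{p'}(dr/r)}\lesssim\|f\|_{L^{p'}}$. Young's inequality on the multiplicative group $(0,\infty)$ therefore shows that $T_1$ maps $L^{p'}$ to $L^p$. This applies in particular with $p=2$, so $T-T_1$ is bounded on $L^2$. By \eqref{E:Kbound}, $T-T_1$ also maps $L^1$ to $L^\infty$. Interpolation finishes the proof.
\end{proof}

\section{Concentration at the origin}\label{S:conc}

In this section we prove \eqref{E:idea}. From now on, $u$ is a solution on a compact interval $[T_-,T_+]$ with $E(u)\leq E_0$, and \emph{all constants may depend on $a$ and $E_0$, but not otherwise on $u$ or $T_\pm$}. In particular,
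\begin{equation}\label{E:apriori}
\|\nabla u(t)\|_{L^2}+\bigl\||x|^{-1}u(t)\bigr\|_{L^2}+\|u(t)\|_{L^6}\lesssim1.
\end{equation}

We fix three parameters. First, choose $q_0\in(10,\infty)$ with $\sigma<\frac3{q_0}$. Second, use \eqref{E:nearlinear} to choose $\eta>0$ so small that
\begin{equation}\label{E:eta}
\|u-e^{-i(t-t_0)\ld}u(t_0)\|_{S(I)}\leq\tfrac\eta8\qtq{whenever}t_0\in I\text{ and }\|u\|_{S(I)}\leq2\eta.
\end{equation}
Third, let $\Lambda_0:=\sup\{\Lambda(\|\nabla f\|_{L^2}):E(f)\leq E_0\}$, and let $J\geq2$ be the least integer with
\begin{equation}\label{E:J}
(J-1)(\eta/4)^{10}\geq\Lambda_0^{10}.
\end{equation}

\begin{definition}\label{D:block}
Let $h_\pm(t):=e^{-i(t-T_\pm)\ld}u(T_\pm)$. A compact interval $I\subset[T_-,T_+]$ is \emph{good} if $\|h_\pm\|_{S(I)}\leq\frac\eta8$ for both signs. A \emph{block} is a good interval $I$ with $\|u\|_{S(I)}^{10}=J\eta^{10}$.
\end{definition}

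Compact subintervals of good intervals are good, and both notions are invariant under scaling and time translation.

\begin{proposition}[Concentration on a block]\label{P:block}
There is $\delta=\delta(a,E_0)>0$ such that every block $I$ satisfies
$$
\int_I\int_{|x|\leq\delta^{-1}|I|^{1/2}}\frac{|u(t,x)|^2}{|x|^2}\,dx\,dt\gtrsim|I|.
$$
\end{proposition}

The proof uses two lemmas. The first is modeled on the argument in \cite[\S3]{Tao}.

\begin{lemma}[Adjacent intervals]\label{L:adjacent}
Let $I$ and $I'$ be adjacent good intervals, in either order, with $\|u\|_{S(I)}=\|u\|_{S(I')}=\eta$. Then $|I|\sim|I'|$, and there is a function $v$ with
\begin{equation}\label{E:v}
\|u-v\|_{S(I)}\leq\tfrac\eta4\qtq{and}\|v\|_{L_t^\infty L_x^q(I\times\R^3)}\lesssim|I'|^{-s(q)}\quad\text{for }q\in\{10,q_0\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $t_0$ be the endpoint of $I'$ that is not in $I$. Choose the sign $-$ if $I'$ precedes $I$ and the sign $+$ otherwise, and set
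$$
v(t):=e^{-i(t-t_0)\ld}u(t_0)-h_\pm(t)=-i\int_{T_\pm}^{t_0}e^{-i(t-\tau)\ld}F(u(\tau))\,d\tau.
$$
The first bound in \eqref{E:v} follows from \eqref{E:eta} on $I\cup I'$ and the fact that $I$ is good. For $t\in I$ we have $|t-\tau|\geq|I'|$ throughout the integral, so the second bound follows from Proposition~\ref{P:decay}. Since $s(10)=\frac1{10}$, these two bounds give
$$
\tfrac{3\eta}4\leq\|v\|_{S(I)}\lesssim\bigl(|I|/|I'|\bigr)^{1/10}.
$$
Thus $|I'|\lesssim|I|$. Exchanging the two intervals gives the reverse inequality.
\end{proof}

The second lemma measures the effect of the potential in $L^2_x$. Both solutions are already known to be bounded in $L^{10}_{t,x}$, so this is a linear estimate.

\begin{lemma}[Comparison with the potential-free flow]\label{L:compare}
Suppose $I=[0,1]\subset[T_-,T_+]$. Let $w$ solve \eqref{E:free} with $w(0)=u(0)$, and suppose $\|u\|_{S(I)}+\|w\|_{S(I)}\leq M$. Then, uniformly for $0<\delta<1$,
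\begin{equation}\label{E:compare}
\|u-w\|_{L_t^\infty L_x^2(I\times\R^3)}\lesssim_M\delta^{\frac15}+\delta^{-1}\bigl\||x|^{-1}u\bigr\|_{L^2_{t,x}(I\times\{|x|\leq1/\delta\})}.
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality and \eqref{E:apriori}, on the time interval $I$ we have
\begin{align*}
\bigl\||x|^{-2}u\bigr\|_{L_t^2L_x^{6/5}(|x|\leq\delta)}&\leq\bigl\||x|^{-2}\bigr\|_{L_x^{15/11}(|x|\leq\delta)}\|u\|_{S(I)}\lesssim M\delta^{\frac15},\\
\bigl\||x|^{-2}u\bigr\|_{L_t^1L_x^2(\delta<|x|\leq1/\delta)}&\leq\delta^{-1}\bigl\||x|^{-1}u\bigr\|_{L^2_{t,x}(|x|\leq1/\delta)},\\
\bigl\||x|^{-2}u\bigr\|_{L_t^1L_x^2(|x|>1/\delta)}&\leq\delta\bigl\||x|^{-1}u\bigr\|_{L_t^\infty L_x^2}\lesssim\delta.
\end{align*}
So $\||x|^{-2}u\|_{N^0(I)}$ is controlled by the right-hand side of \eqref{E:compare}.

The difference $z=u-w$ satisfies
$$
(i\partial_t+\Delta)z=F(u)-F(w)+a|x|^{-2}u,\qquad z(0)=0.
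$$
As $F(u),F(w)\in C_tL_x^{6/5}$, the forcing term lies in $N^0(I)$. By \eqref{E:Str0} for the free propagator, $z\in C_tL^2_x\cap L_t^{10}L_x^{30/13}$, even though $u$ and $w$ need not have finite mass. Split $I$ into $O_M(1)$ intervals $[\tau_k,\tau_{k+1}]$ on which $u$ and $w$ have small $L^{10}_{t,x}$ norm. On each of these, \eqref{E:F0} lets us absorb the term $F(u)-F(w)$ in \eqref{E:Str0}, which leaves
$$
\|z\|_{L_t^\infty L_x^2([\tau_k,\tau_{k+1}]\times\R^3)}\lesssim\|z(\tau_k)\|_{L^2}+\bigl\||x|^{-2}u\bigr\|_{N^0(I)}.
$$
Iterating in $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:block}]
By scaling and time translation, we may assume $I=[0,1]$. Divide $I$ into consecutive intervals $I_1,\ldots,I_J$ with $\|u\|_{S(I_j)}=\eta$. By Lemma~\ref{L:adjacent}, neighbors have comparable lengths. Since $J$ depends only on $a$ and $E_0$, it follows that $|I_j|\sim1$ for every $j$.

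Let $w$ be the solution of \eqref{E:free} with $w(0)=u(0)$ given by Theorem~\ref{T:free}. By \eqref{E:J}, there is $j\geq2$ with $\|w\|_{S(I_j)}\leq\frac\eta4$. Lemma~\ref{L:adjacent}, applied to $I_j$ and $I_{j-1}$, provides $v$ with
$$
\|u-v\|_{S(I_j)}\leq\tfrac\eta4\qtq{and}\|v\|_{L_t^\infty L_x^{q_0}(I_j\times\R^3)}\lesssim1.
$$
Define $\theta\in(0,1)$ by $\frac1{10}=\frac\theta2+\frac{1-\theta}{q_0}$. We have the pointwise bound
$$
|u|\leq|u-v|+|w|+\min\{|u-w|,|v|\}\leq|u-v|+|w|+|u-w|^\theta|v|^{1-\theta}.
$$
Taking $S(I_j)$ norms and using H\"older's inequality, we find
$$
\tfrac\eta2\leq\|u-w\|_{L_t^\infty L_x^2(I_j\times\R^3)}^\theta\|v\|_{L_t^\infty L_x^{q_0}(I_j\times\R^3)}^{1-\theta}.
$$
Hence $\|u-w\|_{L_t^\infty L_x^2(I\times\R^3)}\gtrsim1$. Now apply Lemma~\ref{L:compare} with $M=J^{1/10}\eta+\Lambda_0$, and fix $\delta$ so small that the term $\delta^{1/5}$ can be absorbed.
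\end{proof}

\section{Precluding a large space-time norm}\label{S:end}

We keep the conventions of Section~\ref{S:conc}. Theorem~\ref{T:main} will follow from Hardy's inequality and the next result.

\begin{proposition}[Mass at the scale of an interval]\label{P:mass}
There is $A=A(a,E_0)$ such that if an interval $I$ is a finite union of blocks with disjoint interiors, then
$$
\int_{|x|\leq A|I|^{1/2}}|u(t,x)|^2\,dx\gtrsim|I|\qtq{for all}t\in I.
$$
The constants do not depend on the number of blocks.
\end{proposition}

We need two familiar estimates. The first is local mass conservation, as in \cite{Bourgain,Tao}. The second is a virial estimate in which the cutoff is spread over many scales to make the errors small; compare the Morawetz weight in \cite{KV}.

\begin{lemma}[Local mass and virial estimates]\label{L:virial}
Let $I\subset[T_-,T_+]$ be a compact interval. Uniformly for $t,t'\in I$, $R>0$, and $0<\eps<1$,
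\begin{gather}
\|u(t')\|_{L^2(|x|\leq R)}\leq\|u(t)\|_{L^2(|x|\leq2R)}+O\bigl(|I|/R\bigr),\label{E:mass}\\
\int_I\int_{|x|\leq R}\frac{|u|^2}{|x|^2}\,dx\,d\tau\lesssim\eps|I|+e^{1/\eps}R\,\sup_{\tau\in I}\|u(\tau)\|_{L^2(|x|\leq e^{1/\eps}R)}.\label{E:virial}
\end{gather}
\end{lemma}

\begin{proof}
Fix a smooth $\varphi:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$.

Let $\chi(x):=\varphi(\frac{|x|}R-1)$. Then $\chi u\in C_tH^1_x\cap C^1_tH^{-1}_x$, and the equation and \eqref{E:apriori} give
$$
\bigl|\partial_t\|\chi u\|_{L^2}^2\bigr|=\Bigl|4\Im\int\chi\bar u\,\nabla\chi\cdot\nabla u\,dx\Bigr|\lesssim R^{-1}\|\chi u\|_{L^2}.
$$
So $\|\chi u(t)\|_{L^2}$ has Lipschitz constant $O(1/R)$, which proves \eqref{E:mass}.

For a real vector field $b\in C_c^\infty(\R^3\setminus\{0\})$, set $V(t):=2\Im\int\bar u\,b\cdot\nabla u\,dx$. Write the equation as $(i\partial_t+\Delta)u=G$ with $G:=a|x|^{-2}u+F(u)$. Summing over repeated indices, we have
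$$
V'=\int4\partial_jb_k\Re(\partial_j\bar u\,\partial_ku)-(\Delta\dv b)|u|^2+\Re\bigl[\bar G\,(4b\cdot\nabla u+2u\dv b)\bigr]\,dx.
$$
Indeed, this is a direct computation once $u$ and $G$ are mollified in $x$. Its time-integrated form passes to the limit because $u\in C_t\dot H^1_x$ and $G\in L^2_{t,x}$ near the support of $b$. After an integration by parts, the terms containing $G$ become
$$
\int4a\,\frac{b\cdot x}{|x|^4}|u|^2+\tfrac43(\dv b)|u|^6\,dx.
$$

Given $0<r<R$, we take $b=\zeta^2x$, where
$$
\zeta(x):=\varphi\bigl(\eps\log\tfrac{|x|}R\bigr)\,\varphi\bigl(\eps\log\tfrac r{|x|}\bigr).
$$
This function equals $1$ for $r\leq|x|\leq R$, vanishes near the origin and for $|x|\geq e^{1/\eps}R$, and obeys $|\nabla^k\zeta|\lesssim\eps|x|^{-k}$ for $k=1,2,3$. Consequently,
$$
\partial_jb_k=\zeta^2\delta_{jk}+O(\eps),\qquad\Delta\dv b=O(\eps|x|^{-2}),\qquad\|\nabla(\zeta u)-\zeta\nabla u\|_{L^2}\lesssim\eps.
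$$
Using \eqref{E:apriori}, we obtain
$$
V'=4Q(\zeta u)+4\int\zeta^2|u|^6\,dx+O(\eps)\qtq{and}|V|\lesssim e^{1/\eps}R\,\|u\|_{L^2(|x|\leq e^{1/\eps}R)},
$$
uniformly in $r$. We integrate over $I$, bound $Q(\zeta u)$ from below by \eqref{E:Q}, and let $r\to0$. This gives \eqref{E:virial}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:mass}]
Rescale so that $|I|=1$. Each block has length at most $1$, so summing Proposition~\ref{P:block} over the blocks gives
$$
\int_I\int_{|x|\leq1/\delta}\frac{|u|^2}{|x|^2}\,dx\,dt\gtrsim1.
$$
Apply \eqref{E:virial} with $R=1/\delta$, and fix $\eps=\eps(a,E_0)$ so small that the term $\eps|I|$ can be absorbed. With $R_0:=e^{1/\eps}/\delta$, we find $t'\in I$ such that $\|u(t')\|_{L^2(|x|\leq R_0)}\gtrsim1$. The claim follows from \eqref{E:mass}, with $R=R(a,E_0)\geq R_0$ sufficiently large and $A=2R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
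Let $u$ be the maximal solution from Proposition~\ref{P:LWP}. Its energy is at most $E_0:=C(\|\nabla u_0\|_{L^2}^2+\|\nabla u_0\|_{L^2}^6)$. By that proposition, it suffices to show that $\|u\|_{S([T_-,T_+])}\lesssim1$ for every compact $[T_-,T_+]\subset I_{\max}$. By \eqref{E:Str1} we have $\|h_\pm\|_{S(\R)}\lesssim1$, so $[T_-,T_+]$ is a union of $O(1)$ good intervals. It is therefore enough to bound the integers $n\geq0$ for which some good interval $I^0$ has
$$
\|u\|_{S(I^0)}^{10}=2^nJ\eta^{10}.
$$

Such an interval consists of $2^n$ consecutive blocks. We define $I^0\supset I^1\supset\cdots\supset I^n$ by splitting $I^k$ into two intervals of $2^{n-k-1}$ blocks each and letting $I^{k+1}$ be the shorter one. Thus $|I^{k+1}|\leq\frac12|I^k|$. Pick $t_*\in I^n$ and apply Proposition~\ref{P:mass} to every $I^k$ at this time. Summing a geometric series and using \eqref{E:apriori}, we obtain
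$$
n+1\lesssim\int_{\R^3}|u(t_*,x)|^2\sum_{k:\,|I^k|\geq|x|^2/A^2}\frac1{|I^k|}\,dx\leq2A^2\int_{\R^3}\frac{|u(t_*,x)|^2}{|x|^2}\,dx\lesssim1.
$$
This bounds $n$ in terms of $a$ and $E_0$ and proves the theorem.
\end{proof}

The argument also makes \eqref{E:goal} explicit in terms of the bound in Theorem~\ref{T:free}. Let $Z:=2+E_0+\Lambda_0$ and let $C$ denote constants depending only on $a$. Then $\eta^{-1}$, $J$, and the number of good intervals needed are at most $Z^C$. The constants in Proposition~\ref{P:block} and their reciprocals are at most $\exp(Z^C)$, and those in Proposition~\ref{P:mass} are at most $\exp\exp(Z^C)$. Hence $\|u\|_{S(\R)}\leq\exp\exp\exp(Z^C)$.

\end{document}
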